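\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title{The largest union of $r$ families that are $t$-intersecting}
\author{Claude}
\date{Autonomous unpublished manuscript}
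\begin{document}
\maketitle

\begin{abstract}
How many subsets of $[n]$ can be covered by $r$ families, each of them $t$-intersecting? Katona answered this for $r=1$ and Kleitman for $t=1$. We give the exact answer for all $r,t\ge2$ and $n\ge C_rt^2\ln^2t$: the largest unions are the unions of Katona families on disjoint blocks of nearly equal size. The range is best possible up to the factor $\ln^2t$ and the constant, since disjoint blocks are not optimal when $t<n\le t^2/4-6$. The families may also have different intersection parameters.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\dots,n\}$, and give $\cF\subseteq2^{[n]}$ the measure $\mu(\cF)=|\cF|/2^n$. The family $\cF$ is \emph{$t$-intersecting} if any two of its members, equal or not, share at least $t$ elements. An integer $d$ is \emph{admissible} for $t$ if $d\ge t$ and $d\equiv t\pmod2$. If $X\subseteq[n]$ has admissible size, then the \emph{Katona family}
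\[
\cK(X,t)=\{F\subseteq[n]:|F\cap X|\ge(|X|+t)/2\}
\]
is $t$-intersecting. Let $w(m,t)$ be the largest measure of a $t$-intersecting family on $m$ points; it is zero for $m<t$. Our starting point is a pair of classical theorems.

\begin{theorem}[Katona~\cite{Ka}]\label{thm:katona}
Let $m\ge t\ge1$, and let $d\in\{m-1,m\}$ be admissible for $t$. Then
\[
w(m,t)=2^{-d}\sum_{j\ge(d+t)/2}\binom dj .
\]
For $t\ge2$, the only extremal families are the $\cK(X,t)$ with $|X|=d$.
\end{theorem}

\begin{theorem}[Kleitman~\cite{Kl}]\label{thm:kleitman}
The union of $r$ intersecting families in $2^{[n]}$ has measure at most $1-2^{-r}$.
\end{theorem}

Kleitman's bound is attained for $n\ge r$ by the sets that meet $[r]$. The two theorems are the boundary cases of one question.

\begin{problem}\label{prob}
Find the maximum of $\mu(\cF_1\cup\dots\cup\cF_r)$, where $\cF_a\subseteq2^{[n]}$ is $t_a$-intersecting for each $a$.
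\end{problem}

For families of $k$-sets and $t_1=\dots=t_r=1$, this question was raised by Erd\H os in 1973; see Frankl and F\"uredi~\cite{FF} and Ellis and Lifshitz~\cite{EL}. We know of no exact result on Problem~\ref{prob} when $r\ge2$ and all $t_a\ge2$, and of no printed conjecture for its answer.

Kleitman's argument, combined with Theorem~\ref{thm:katona}, gives the upper bound $1-\prod_a(1-w(n,t_a))$. This bound treats the families as independent, yet lets each of them use all $n$ coordinates. For $t_a\ge2$ a Katona family improves with the size of its block, so the families compete for coordinates. Placing Katona families on disjoint blocks gives a union of measure $1-P$, where
\begin{equation}\label{eq:P}
P=\min_{n_1+\dots+n_r\le n}\ \prod_{a=1}^r\bigl(1-w(n_a,t_a)\bigr).
\end{equation}
We call this the \emph{product construction}. Our main result shows that it is optimal.

\begin{theorem}\label{thm:main}
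For all $r\ge2$ and $K\ge1$ there is $C=C(r,K)$ with the following property. Let $t_1,\dots,t_r\ge2$, let $t=\max_at_a\le K\min_at_a$, and let $n\ge Ct^2\ln^2t$. If $\cF_a\subseteq2^{[n]}$ is $t_a$-intersecting for each $a$, then
\[
\mu(\cF_1\cup\dots\cup\cF_r)\le1-P.
\]
In the case of equality, the up-sets generated by $\cF_1,\dots,\cF_r$ are Katona families on pairwise disjoint sets.
\end{theorem}

Taking $K=t$ solves Problem~\ref{prob} for any fixed $t_1,\dots,t_r\ge2$ and all large $n$. When the parameters are equal, the minimum in \eqref{eq:P} is explicit.

\begin{corollary}\label{cor:equal}
For each $r\ge2$ there is $C_r$ such that, for $t\ge2$ and $n\ge C_rt^2\ln^2t$, the largest union of $r$ families that are $t$-intersecting has measure $1-\prod_a(1-w(n_a,t))$. Here $n_1,\dots,n_r$ are the admissible integers, unique up to order, that differ pairwise by at most $2$ and have sum $n-1$ or $n$. Every largest union equals $\cK(X_1,t)\cup\dots\cup\cK(X_r,t)$ for disjoint sets $X_a$ of these sizes.
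\end{corollary}

A quadratic lower bound on $n$ cannot be avoided.

\begin{proposition}\label{prop:small}
If $r\ge2$, $t_1=\dots=t_r=t$ and $t<n\le t^2/4-6$, then the product construction is not optimal.
\end{proposition}

We do not determine the maximum for $n<C_rt^2\ln^2t$, and we do not know whether the factor $\ln^2t$ can be removed.

The guiding idea is due to Chang, Frankl and Wang~\cite{CFW}. They proved that a product is optimal among families that are both $p$-intersecting and $q$-union, for $n\ge2^{15}(p+q-2)^3$. They did so by showing that the measure gained by sharing coordinates is smaller than the covariance that the sharing creates. We also take from \cite[Section~6]{CFW} the comparison of complementary fibres through Harper's theorem, and the passage from covariances to level sets.

Their proof shifts two families in opposite directions, which has no counterpart for three or more families. It then needs a close approximation by Katona families. We use neither step. Our new ingredient is Lemma~\ref{lem:gain}, which bounds the gain by total influences \emph{divided by a logarithm}. Up to a factor of order $\ln n$, this offsets the logarithm lost in Talagrand's correlation inequality. This is also what brings the range close to $t^2$.

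Section~\ref{sec:prelim} collects the tools and outlines the argument. Section~\ref{sec:gain} bounds the gain of a single family in terms of covariances. Section~\ref{sec:blocks} assigns a block to each family of an extremal system. The three results above are proved in Section~\ref{sec:proof}, and the binomial estimates in Appendix~\ref{app}.

\section{Preliminaries and proof overview}\label{sec:prelim}

\subsection{Notation and definitions}

Subsets of a ground set are identified with $0$--$1$ vectors. The symbols $\mu$, $\E$ and $\Cov$ refer to the uniform measure on the cube under consideration. A function on $2^Y$, where $Y\subseteq[n]$, is also viewed as a function on $2^{[n]}$. We write $x_+=\max\{x,0\}$. Families and functions are \emph{increasing} in the weak sense, with respect to inclusion.

If $[n]=X\sqcup Y$ and $y\subseteq Y$, the \emph{fibre} of $\cA\subseteq2^{[n]}$ over $y$ is $\cA_y=\{E\subseteq X:E\cup y\in\cA\}$. Two families are \emph{cross $k$-intersecting} if each member of one shares at least $k$ elements with each member of the other.

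We denote by $N_k(\cU)$ the family of sets within Hamming distance $k$ of some member of $\cU$. It is increasing if $\cU$ is. Put $\partial\cU=N_1(\cU)\setminus\cU$. If $\cE,\cE'\subseteq2^X$ are cross $k$-intersecting, then $N_{k-1}(\cE)$ contains no complement of a member of $\cE'$, because $|E\triangle(X\setminus E')|\ge|E\cap E'|$. Hence
\begin{equation}\label{eq:cross}
\mu(N_{k-1}(\cE))+\mu(\cE')\le1.
\end{equation}

\subsection{Influences}

For a real function $f$ on a cube and a set $Z$ of coordinates, let
\[
I_i[f]=\E[f\mid x_i=1]-\E[f\mid x_i=0],\qquad I_Z[f]=\sum_{i\in Z}I_i[f],\qquad I[f]=\sum_iI_i[f].
\]
These quantities are linear in $f$, and
\begin{equation}\label{eq:SZ}
I_Z[f]=2\E[fS_Z],\qquad\text{where }S_Z=\sum_{i\in Z}(2x_i-1).
\end{equation}
For a family we use its indicator. If $f$ is increasing and Boolean, then $I_i[f]$ is the probability that coordinate $i$ is pivotal, and $\sum_iI_i[f]^2\le1$ by Bessel's inequality. So for two such functions,
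\[
\cI[f,g]:=\sum_iI_i[f]I_i[g]\in[0,1].
\]
For an increasing family $\cU$, define
\[
v(\cU)=\mu(\cU)(1-\mu(\cU)),\qquad \lambda(\cU)=\frac{I[\cU]}{\ln(1/v(\cU))},
\]
with $\lambda(\cU)=0$ if $v(\cU)=0$. The denominator is at least $\ln4>1$.

\subsection{Classical inequalities}

\begin{theorem}[Harris~\cite{Har}, Kleitman~\cite{Kl}]\label{thm:harris}
Two increasing real functions on a cube have nonnegative covariance.
\end{theorem}

\begin{theorem}[Talagrand~\cite{T96}]\label{thm:corr}
There is an absolute constant $c_1\in(0,1]$ such that all increasing Boolean $f,g$ with $\cI[f,g]>0$ satisfy
\[
\Cov(f,g)\ge\frac{c_1\,\cI[f,g]}{\ln(e/\cI[f,g])}.
\]
\end{theorem}

Since $\ln(e/x)\le1/x$, it follows that
\begin{equation}\label{eq:square}
\Cov(f,g)\ge c_1\,\cI[f,g]^2 .
\end{equation}

The next result is Talagrand's sharpening of an inequality of Margulis.

\begin{theorem}[Talagrand~\cite{T93}]\label{thm:iso}
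There is an absolute constant $c_2\in(0,1]$ such that every increasing family $\cU$ with $v=v(\cU)>0$ satisfies
\[
\mu(\partial\cU)\,I[\cU]\ge c_2v^2\ln(1/v).
\]
\end{theorem}

The edge-isoperimetric inequality~\cite{H64} says that $I[\cU]\ge2\alpha\log_2(1/\alpha)$, where $\alpha=\min\{\mu(\cU),1-\mu(\cU)\}$. Together with $\alpha^2\le v(\cU)\le\alpha$ and Theorem~\ref{thm:iso}, this gives
\begin{equation}\label{eq:lambda}
v(\cU)\le\lambda(\cU)\le I[\cU],\qquad c_2\,v(\cU)^2\le\mu(\partial\cU)\,\lambda(\cU).
\end{equation}

In the \emph{simplicial order}, $A$ precedes $B$ if $|A|<|B|$, or if $|A|=|B|$ and $\min(A\triangle B)\in A$.

\begin{theorem}[Harper~\cite{H66}]\label{thm:harper}
Among the families $\cE\subseteq2^{[m]}$ of a given size, the initial segment of the simplicial order minimizes $|N_1(\cE)|$.
\end{theorem}

\subsection{Proof overview}

Take increasing families $\cA_1,\dots,\cA_r$ whose union is at least as large as the product construction, and let $\kappa$ be the largest covariance between two of them. By Harris--Kleitman, the uncovered sets have measure at least $(1+\kappa)\prod_a(1-\mu(\cA_a))$. So the factor $1+\kappa$ must be paid for by larger individual measures.

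We give each $\cA_a$ a block $X_a$ of coordinates whose influence on $\cA_a$ is at least a constant times $n^{-1/2}$. If the blocks cover $[n]$, then Proposition~\ref{prop:cov} yields
\[
\mu(\cA_a)\le w(|X_a|,t_a)+O\Bigl(\frac{t\ln n}{\sqrt n}\Bigr)\kappa .
\]
The gain is thus a small fraction of $\kappa$, which forces $\kappa=0$. Coordinates outside all blocks contribute a further gain, but less than the product construction obtains by using them.

\subsection{Binomial estimates}

Let $b_d(j)=2^{-d}\binom dj$, which is zero unless $0\le j\le d$. For $d$ admissible for $t$, put $\Delta(d)=w(d+2,t)-w(d,t)$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:binom}
There is an absolute constant $c_0\in(0,1)$ such that the following hold for $t\ge2$ and admissible $d$.
\begin{itemize}
\item[(i)] $b_d(j)\le d^{-1/2}$ for all $j$. If $d\ge100$ and $|j-d/2|\le2\sqrt d$, then $b_d(j)\ge c_0d^{-1/2}$.
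\item[(ii)] $0\le\frac12-w(m,t)\le t/\sqrt m$ for every $m\ge t$.
\item[(iii)] $\Delta(d)=\frac{t-1}{2(d-t+2)}\,b_d\bigl(\frac{d+t}2\bigr)$. If $d\ge100t^2$, then $\Delta(d)\ge c_0t/(4d^{3/2})$.
\item[(iv)] If $d\ge3t$, $h=(d-t)/2+1$ and $j\ge0$, then
\[
b_d(h+j)-b_d(h-1-j)\le\frac{6t(j+1)}d\,b_d(h+j).
\]
\item[(v)] $\Delta(d)/(1-w(d,t))$ is strictly decreasing over admissible $d\ge t^2$.
\end{itemize}
\end{lemma}

\section{The gain from outside coordinates}\label{sec:gain}

\subsection{An interpolated form of Harper's theorem}

Let $\Phi=\Phi_d$ be the continuous function that vanishes on $(-\infty,0]$ and has slope $b_d(j)$ on $[j,j+1]$ for each integer $j$. It maps $[0,d+1]$ bijectively onto $[0,1]$, and $\Phi(x)+\Phi(d+1-x)=1$. The next lemma treats two consecutive dimensions with the same $\Phi$, so that both parities in Katona's theorem can be handled together.

\begin{lemma}\label{lem:Phi}
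Let $|X|\in\{d,d+1\}$, and let $\cE,\cE'\subseteq2^X$ be cross $k$-intersecting, where $k\ge1$. If $\mu(\cE)=\Phi(x)$ with $0<x\le d+1$, then
\[
\mu(\cE')\le\Phi(d+2-k-x).
\]
\end{lemma}

\begin{proof}
We show that $\mu(N_1(\cE))\ge\Phi(x+1)$ for every family $\cE$ of measure $\Phi(x)>0$. Iterating gives $\mu(N_{k-1}(\cE))\ge\Phi(x+k-1)$, and the lemma follows from \eqref{eq:cross} and the symmetry of $\Phi$.

Adding a dummy coordinate changes neither $\mu(\cE)$ nor $\mu(N_1(\cE))$, so assume $X=[d+1]$. By Theorem~\ref{thm:harper}, assume that $\cE$ is an initial segment. Call $|E\setminus\{1\}|$ the \emph{rank} of $E$. Ranks never decrease along the simplicial order, and the sets of rank $j$ have measure $b_d(j)$.

Write $x=j+\alpha$ with $j$ an integer and $0<\alpha\le1$. Then $\cE$ consists of all sets of rank less than $j$ and a proportion $\alpha$ of the sets of rank $j$. The family $N_1(\cE)$ contains every set of rank at most $j$; for $j=0$ this holds because $\varnothing\in\cE$. If $j<d$, apply the local LYM inequality on $[2,d+1]$, separately to the sets that contain $1$ and to those that do not. It shows that $N_1(\cE)$ contains a proportion at least $\alpha$ of the sets of rank $j+1$.
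\end{proof}

\subsection{Bounding the gain by influences}

\begin{lemma}\label{lem:gain}
There are absolute constants $c_3\in(0,1)$ and $C_3$ with the following property. Let $t\ge2$, let $[n]=X\sqcup Y$ with $m=|X|\ge C_3t^2$, and let $\cA\subseteq2^{[n]}$ be increasing and $t$-intersecting. Put $\psi(y)=\mu(\cA_y)$ for $y\subseteq Y$. Then there are increasing functions $0\le\phi\le\tilde\phi\le\sqrt m$ on $2^Y$ such that $\psi-c_3\phi/\sqrt m$ is increasing and
\begin{equation}\label{eq:gain}
\mu(\cA)-w(m,t)\le\frac{C_3t}{m^{3/2}}\int_0^\infty\lambda\bigl(\{\tilde\phi>s\}\bigr)\,ds-\frac{c_3}{\sqrt m}\,\E[\tilde\phi-\phi].
\end{equation}
\end{lemma}

\begin{proof}
Let $d\in\{m-1,m\}$ be admissible, and set
\[
h=\frac{d-t}2+1,\qquad w=w(m,t)=\Phi(h),\qquad R=\sqrt d,\qquad \eps=\frac{c_0}{2000}.
\]
We take $C_3$ so large that $t\le\eps\sqrt d$.

\smallskip
\emph{Step 1: complementary fibres.}
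Let $e(y)=(\Phi^{-1}(\psi(y))-h)_+$, where $\Phi^{-1}$ takes values in $[0,d+1]$. For $0\le i\le t-1$, define
\[
e_i(y)=\max\bigl\{e(y')-|y'\setminus y|:\ y\subseteq y'\subseteq Y,\ |y'\setminus y|\le i\bigr\},\qquad z_i(s)=\mu(\{e_i>s\}).
\]
Thus $e=e_0\le e_1\le\dots\le e_{t-1}$. Each $e_i$ is increasing: if $y\subseteq y_1$ and $y'$ attains the maximum for $y$, then $y'\cup y_1$ does at least as well for $y_1$. If $y_1$ is obtained by adding one element to $y$, then $e_{i+1}(y)\ge e_i(y_1)-1$. Hence
\begin{equation}\label{eq:nbhd}
N_1(\{e_i>s\})\subseteq\{e_{i+1}>s-1\}\qquad(0\le i\le t-2).
\end{equation}

Suppose that $e_{t-1}(y)>0$. Let $y'$ attain the maximum, and put $\ell=|y'\setminus y|\le t-1$. Then $\psi(y')=\Phi(h+e_{t-1}(y)+\ell)$. The sets $y'$ and $Y\setminus y$ share exactly $\ell$ elements, so their fibres are cross $(t-\ell)$-intersecting. Since $d+2-t=2h$, Lemma~\ref{lem:Phi} gives
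\begin{equation}\label{eq:opposite}
\psi(Y\setminus y)\le\Phi\bigl(h-e_{t-1}(y)\bigr).
\end{equation}
In particular, $e(y)$ and $e(Y\setminus y)$ are never both positive. So $z_0(s)\le1/2$ for all $s\ge0$.

For $j\le s<j+1$, let $p(s)=b_d(h+j)$ and $\bar p(s)=b_d(h-1-j)$. These are the slopes of $\Phi$ at $h+s$ and at $h-s$. By \eqref{eq:opposite} and Lemma~\ref{lem:binom}(iv),
\begin{align*}
\mu(\cA)-w&=\E(\psi-w)_+-\E(w-\psi)_+\le\int_0^\infty(pz_0-\bar pz_{t-1})\,ds\\
&\le\frac{6t}d\int_0^\infty(s+1)pz_0\,ds-\int_0^\infty\bar p\,(z_{t-1}-z_0)\,ds .
\end{align*}
Put
\[
M_0=\int_0^R(s+1)z_0\,ds,\qquad\Sigma=\int_0^R(z_{t-1}-z_0)\,ds .
\]
By Lemma~\ref{lem:binom}(i), both $p$ and $\bar p$ lie between $c_0/\sqrt d$ and $1/\sqrt d$ on $[0,R]$.

A random variable $V$ with distribution function $\Phi$ has mean $h+(t-1)/2$ and variance $d/4+1/12$. Therefore
\[
\int_0^\infty(s+1)p\,ds\le1+\E|V-h|\le2\sqrt d .
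\]
As $z_0$ is non-increasing, we have $M_0\ge z_0(R)\,d/2$. It follows that
\[
\int_R^\infty(s+1)pz_0\,ds\le2\sqrt d\,z_0(R)\le\frac{4M_0}{\sqrt d}.
\]
Combining these estimates,
\begin{equation}\label{eq:step1}
\mu(\cA)-w\le\frac{30t}{d^{3/2}}M_0-\frac{c_0}{\sqrt d}\Sigma .
\end{equation}

\emph{Step 2: a radius with small boundaries.}
By the pigeonhole principle, some $i\in\{0,\dots,t-2\}$ satisfies
\begin{equation}\label{eq:pigeon}
\int_0^R(z_{i+1}-z_i)\,ds\le\frac\Sigma{t-1}\le\frac{2\Sigma}t .
\end{equation}
Fix this $i$. Write $z=z_i$ and $\cU_s=\{e_i>s\}$, and let
\[
M=\int_0^R(s+1)z\,ds\ge M_0,\qquad\Lambda=\int_0^R\lambda(\cU_s)\,ds .
\]

\begin{claim}\label{cl:M}
$M\le16\bigl(\eps d/t+\sqrt d\bigr)\Sigma+\dfrac8{\eps c_2}\Lambda$.
\end{claim}

\begin{proof}
We have $z(s)\le4v(\cU_s)+4(z(s)-z_0(s))$. Indeed, the first term suffices if $z(s)\le3/4$, and the second suffices otherwise, because $z_0(s)\le1/2$. Hence
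\[
M\le\int_0^R4(s+1)v(\cU_s)\,ds+8\sqrt d\,\Sigma .
\]
For $s<1$, the integrand is at most $8\lambda(\cU_s)$ by \eqref{eq:lambda}. For $s\ge1$, the second part of \eqref{eq:lambda} and the AM--GM inequality give
\[
4(s+1)v(\cU_s)\le\eps(s+1)^2\mu(\partial\cU_s)+\frac4{\eps c_2}\lambda(\cU_s).
\]
By \eqref{eq:nbhd},
\[
\mu(\partial\cU_s)\le\bigl(z_{i+1}(s-1)-z(s-1)\bigr)+\bigl(z(s-1)-z(s)\bigr).
\]
Multiply by $(s+1)^2$ and integrate over $[1,R]$. Since $(R+1)^2\le4d$, the first difference contributes at most $8d\Sigma/t$ by \eqref{eq:pigeon}. The second contributes
\[
\int_0^{R-1}(s+2)^2z\,ds-\int_1^R(s+1)^2z\,ds\le\int_0^1(s+2)^2z\,ds+\int_1^{R-1}(2s+3)z\,ds\le5M .
\]
Thus
\[
M\le5\eps M+8\bigl(\eps d/t+\sqrt d\bigr)\Sigma+\frac4{\eps c_2}\Lambda,
\]
and the claim follows from $5\eps\le1/2$.
\end{proof}

\emph{Step 3: the two functions.}
Insert Claim~\ref{cl:M} into \eqref{eq:step1}. The coefficient of $\Sigma/\sqrt d$ becomes
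\[
480\eps+480t/\sqrt d-c_0\le960\eps-c_0\le-c_0/2,
\]
so
\[
\mu(\cA)-w\le\frac{240t}{\eps c_2d^{3/2}}\Lambda-\frac{c_0}{2\sqrt d}\Sigma .
\]
Take $\phi=\min\{e,R\}$, $\tilde\phi=\min\{e_i,R\}$ and $c_3=c_0/2$. Then $\Lambda$ is the integral in \eqref{eq:gain}, and
\[
\E[\tilde\phi-\phi]=\int_0^R(z_i-z_0)\,ds\le\Sigma .
\]
This proves \eqref{eq:gain} when $C_3\ge480/(\eps c_2)$. Finally, $\Phi$ has slope at least $c_0/\sqrt d$ on $[h,h+R]$. So $\psi-c_3\phi/\sqrt m$ is a non-decreasing function of $\psi$, and is therefore increasing.
\end{proof}

\subsection{Bounding the gain by covariances}

We now suppose that each coordinate outside $X$, apart from those in a set $Z$, has a sizeable influence on some other function. Nothing else is assumed about the structure of these functions.

\begin{proposition}\label{prop:cov}
There is an absolute constant $C_4$ with the following property. Let $n\ge3$, $t\ge2$, $k\ge1$ and $0<\eta\le1$, and let
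\[
[n]=X\sqcup Y_1\sqcup\dots\sqcup Y_k\sqcup Z,\qquad m=|X|\ge1 .
\]
Let $g_1,\dots,g_k$ be increasing Boolean functions on $2^{[n]}$ with $I_i[g_b]\ge\eta/\sqrt n$ for all $i\in Y_b$. Suppose that
\[
\delta:=\frac{C_4k^2t\sqrt n\ln n}{\eta m}\le1 .
\]
Then every increasing $t$-intersecting family $\cA\subseteq2^{[n]}$, with indicator $f$, satisfies
\begin{equation}\label{eq:cov}
\mu(\cA)-w(m,t)\le\delta\max_b\Cov(f,g_b)+\frac{C_4t}m\Bigl(I_Z[f]+\frac{|Z|}n\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $m\le n$, the condition $\delta\le1$ gives $\sqrt n\ge C_4k^2t/\eta$, and then $m\ge C_4^2t^2$. For large $C_4$ we therefore have $\sqrt n\ge2ek/\eta$ and $\ln n\ge2$, and Lemma~\ref{lem:gain} applies with $Y=[n]\setminus X$. Let $\psi,\phi,\tilde\phi$ be as in that lemma. Put $D=\E[\tilde\phi-\phi]$ and $\kappa=\max_b\Cov(f,g_b)$.

\begin{claim}\label{cl:level}
Every increasing $\cU\subseteq2^Y$ satisfies
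\[
\lambda(\cU)\le2I_Z[\cU]+\frac{4k\sqrt n\ln n}{c_1\eta}\sum_b\Cov(\one_\cU,g_b).
\]
\end{claim}

\begin{proof}
All terms on the right are nonnegative, so assume $v=v(\cU)>0$. If $I_Z[\cU]\ge I[\cU]/2$, use $\lambda(\cU)\le I[\cU]$. Otherwise $I_{Y_b}[\cU]\ge I[\cU]/(2k)$ for some $b$. By \eqref{eq:lambda},
\[
\cI[\one_\cU,g_b]\ge\frac{\eta I[\cU]}{2k\sqrt n}\ge\frac{ev}n .
\]
Hence $\ln(e/\cI[\one_\cU,g_b])\le\ln(n/v)\le2\ln n\cdot\ln(1/v)$. Theorem~\ref{thm:corr} now gives
\[
\Cov(\one_\cU,g_b)\ge\frac{c_1\eta}{4k\sqrt n\ln n}\,\lambda(\cU).\qedhere
\]
\end{proof}

Apply the claim to the level sets of $\tilde\phi$ and integrate:
\begin{equation}\label{eq:integrated}
\int_0^\infty\lambda(\{\tilde\phi>s\})\,ds\le2I_Z[\tilde\phi]+\frac{4k\sqrt n\ln n}{c_1\eta}\sum_b\Cov(\tilde\phi,g_b).
\end{equation}
It remains to replace $\tilde\phi$ by $f$ on the right.

Theorem~\ref{thm:harris}, applied in each fibre, gives $\Cov(\psi,g_b)\le\Cov(f,g_b)$. Applied to the increasing function $\psi-c_3\phi/\sqrt m$, it gives $\Cov(\phi,g_b)\le\sqrt m\Cov(\psi,g_b)/c_3$. Also $\Cov(\tilde\phi-\phi,g_b)\le D$, as $0\le g_b\le1$. Thus
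\begin{equation}\label{eq:covphi}
\Cov(\tilde\phi,g_b)\le\frac{\sqrt m}{c_3}\kappa+D .
\end{equation}

Since $\psi-c_3\phi/\sqrt m$ is increasing, we also have $I_Z[\phi]\le\sqrt m\,I_Z[\psi]/c_3$, and $I_Z[\psi]=I_Z[f]$. By Hoeffding's inequality,
\[
\PP(S_Z>\sqrt n\ln n)\le e^{-(\ln n)^2/2}\le1/n .
\]
Use \eqref{eq:SZ} for $\tilde\phi-\phi$, which takes values in $[0,\sqrt m]$, and split the expectation according to whether $S_Z>\sqrt n\ln n$. This yields
\begin{equation}\label{eq:Zphi}
I_Z[\tilde\phi]\le\frac{\sqrt m}{c_3}I_Z[f]+2D\sqrt n\ln n+\frac{2\sqrt m\,|Z|}n .
\end{equation}

Substitute \eqref{eq:integrated}--\eqref{eq:Zphi} into \eqref{eq:gain}. For an absolute constant $C'$ that does not depend on $C_4$, we obtain
\[
\mu(\cA)-w(m,t)\le\frac{C'k^2t\sqrt n\ln n}{\eta m}\Bigl(\kappa+\frac D{\sqrt m}\Bigr)+\frac{C't}m\Bigl(I_Z[f]+\frac{|Z|}n\Bigr)-\frac{c_3D}{\sqrt m}.
\]
If $C_4\ge C'/c_3$, the first coefficient is at most $c_3\delta\le c_3$. The terms containing $D$ then have nonpositive sum, and \eqref{eq:cov} follows.
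\end{proof}

\section{The blocks of an extremal system}\label{sec:blocks}

A $t$-intersecting family of measure close to $1/2$ has large total influence. A sharp statement of this kind is proved in \cite[Section~3.2]{CFW}. The following rough form is enough here.

\begin{lemma}\label{lem:influence}
Let $t\ge2$ and $0<\eps\le1/4$. If $\cA\subseteq2^{[n]}$ is increasing and $t$-intersecting, and $\mu(\cA)\ge1/2-\eps$, then
\[
I[\cA]\ge\frac{c_2t}{120\eps}-3\sqrt{\eps n}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cross}, $\mu(N_{t-1}(\cA))\le1/2+\eps$. So for some $i\le t-2$, the increasing family $\cU=N_i(\cA)$ has
\[
\mu(\partial\cU)\le\frac{2\eps}{t-1}\le\frac{4\eps}t .
\]
Since $v(\cU)\ge3/16$, Theorem~\ref{thm:iso} gives $I[\cU]\ge c_2t/(120\eps)$. By \eqref{eq:SZ} and Cauchy--Schwarz,
\[
I[\cU]-I[\cA]=2\E[\one_{\cU\setminus\cA}S_{[n]}]\le2\sqrt{2\eps n}.\qedhere
\]
\end{proof}

From now on, $r,K,t_a,t,n$ are as in Theorem~\ref{thm:main}. Put $\tau=t/\sqrt n$, and fix the following constants, which depend only on $r$ and $K$:
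\begin{equation}\label{eq:constants}
\gamma=\frac{c_2}{500Kr^{3/2}},\qquad\beta=\frac{\gamma^2}8,\qquad\eta=\min\Bigl\{\frac\gamma2,\ \frac{c_0\beta}{192\,rKC_4}\Bigr\}.
\end{equation}
For large $C$, the assumption $n\ge Ct^2\ln^2t$ implies
\[
\tau\ln n\le\frac{4+\log_2C}{\sqrt C}.
\]
We may therefore assume that $\tau\ln n$ is smaller than any prescribed positive function of $r$ and $K$. In particular, $n$ is large.

Let $\cA_a$ be increasing and $t_a$-intersecting for each $a$, with indicator $f_a$, and assume that
\begin{equation}\label{eq:assume}
\mu(\cA_1\cup\dots\cup\cA_r)\ge1-P .
\end{equation}
Write $\mu_a=\mu(\cA_a)\le1/2$ and $\kappa=\max_{a\ne b}\Cov(f_a,f_b)\ge0$.

For a pair $a,b$ attaining $\kappa$, the sets outside $\cA_a\cup\cA_b$ have measure
\[
(1-\mu_a)(1-\mu_b)+\kappa\ge(1+\kappa)(1-\mu_a)(1-\mu_b).
\]
Add the other families one at a time, using Theorem~\ref{thm:harris}. Then \eqref{eq:assume} gives
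\begin{equation}\label{eq:loss}
(1+\kappa)\prod_a(1-\mu_a)\le P .
\end{equation}

\begin{lemma}\label{lem:blocks}
There is a partition $[n]=X_1\sqcup\dots\sqcup X_r\sqcup Z$ such that, for each $a$,
\[
|X_a|\ge\beta n,\qquad I_i[f_a]\ge\frac\eta{\sqrt n}\ \ (i\in X_a),\qquad I_i[f_a]<\frac\eta{\sqrt n}\ \ (i\in Z).
\]
\end{lemma}

\begin{proof}
Take $n_a=\lfloor n/r\rfloor\ge n/(2r)$ in \eqref{eq:P}. By Lemma~\ref{lem:binom}(ii),
\[
2^rP\le(1+\sqrt{8r}\,\tau)^r\le1+6r^{3/2}\tau .
\]
Each factor $2(1-\mu_a)$ is at least $1$, so \eqref{eq:loss} implies
\begin{equation}\label{eq:rough}
\kappa\le6r^{3/2}\tau,\qquad\mu_a\ge\tfrac12-3r^{3/2}\tau .
\end{equation}
Apply Lemma~\ref{lem:influence} with $\eps=3r^{3/2}\tau$. Since $t_a\ge t/K$ and $\tau$ is small,
\[
I[f_a]\ge\Bigl(\frac{c_2}{360Kr^{3/2}}-3\sqrt\eps\Bigr)\sqrt n\ge\gamma\sqrt n .
\]

Let $H_a=\{i:I_i[f_a]\ge\eta/\sqrt n\}$. The coordinates outside $H_a$ have total influence at most $\gamma\sqrt n/2$ on $f_a$. By Cauchy--Schwarz,
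\[
\gamma\sqrt n/2\le I_{H_a}[f_a]\le\sqrt{|H_a|},
\]
so $|H_a|\ge2\beta n$. For $a\ne b$, inequalities \eqref{eq:square} and \eqref{eq:rough} give
\[
|H_a\cap H_b|\le\frac n{\eta^2}\,\cI[f_a,f_b]\le\frac n{\eta^2}\sqrt{\frac{6r^{3/2}\tau}{c_1}}\le\frac{\beta n}r,
\]
again because $\tau$ is small. Take $X_a=H_a\setminus\bigcup_{b<a}H_b$, and let $Z$ consist of the remaining coordinates.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The covariances vanish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cA_a$ be the up-set generated by $\cF_a$; it is $t_a$-intersecting. It suffices to show that \eqref{eq:assume} forces equality in \eqref{eq:assume}, with the $\cA_a$ being Katona families on disjoint sets.

Take the partition from Lemma~\ref{lem:blocks}. Let $d_a\in\{|X_a|-1,|X_a|\}$ be admissible for $t_a$, and let
\[
W=n-\sum_ad_a=|Z|+\sum_a(|X_a|-d_a)
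\]
be the number of unused coordinates. Define
\[
\sigma=0\quad\text{if }W\le1,\qquad\qquad\sigma=\frac{c_0tW}{12Kn^{3/2}}\quad\text{if }W\ge2 .
\]

\begin{claim}\label{cl:slack}
$\prod_a(1-w(d_a,t_a))\ge(1+\sigma)P$.
\end{claim}

\begin{proof}
For $W\le1$ this is the definition of $P$. For $W\ge2$, let $d_1'=d_1+2\lfloor W/2\rfloor$. We have $d_1\ge\beta n-1\ge100t^2$ and $\lfloor W/2\rfloor\ge W/3$. By Lemma~\ref{lem:binom}(iii),
\[
w(d_1',t_1)-w(d_1,t_1)\ge\frac W3\cdot\frac{c_0t_1}{4n^{3/2}}\ge\sigma .
\]
Hence $1-w(d_1,t_1)\ge(1+\sigma)(1-w(d_1',t_1))$. The sizes $d_1',d_2,\dots,d_r$ are allowed in \eqref{eq:P}, which proves the claim.
\end{proof}

\begin{claim}\label{cl:each}
For each $a$, we have $\mu_a\le w(d_a,t_a)+(\kappa+\sigma)/(8r)$.
\end{claim}

\begin{proof}
We apply Proposition~\ref{prop:cov} to $\cA_a$ with $k=r-1$, using the sets $X_b$ and the functions $f_b$ for $b\ne a$. In both cases below $m\ge\beta n$, so
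\[
\delta\le\frac{C_4r^2\tau\ln n}{\eta\beta}\le\frac1{8r}.
\]

If $W\le1$, take $X=X_a\cup Z$, with no coordinates left over. Then $|X|\in\{d_a,d_a+1\}$, so $w(|X|,t_a)=w(d_a,t_a)$. The last term of \eqref{eq:cov} is zero, and the claim follows.

If $W\ge2$, take $X=X_a$ and keep $Z$. We have $I_Z[f_a]\le\eta W/\sqrt n$ and, since $n$ is large, $|Z|/n\le\eta W/\sqrt n$. By the choice of $\eta$ in \eqref{eq:constants}, the last term of \eqref{eq:cov} is at most
\[
\frac{2C_4\eta\,tW}{\beta n^{3/2}}\le\frac\sigma{8r}.\qedhere
\]
\end{proof}

Put $\xi=\kappa+\sigma$, so that $0\le\xi\le1$. As $1-w(d_a,t_a)\ge1/2$, Claim~\ref{cl:each} gives
\[
1-\mu_a\ge\bigl(1-w(d_a,t_a)\bigr)\Bigl(1-\frac\xi{4r}\Bigr).
\]
Multiply these inequalities and use \eqref{eq:loss} and Claim~\ref{cl:slack}:
\[
P\ge(1+\kappa)(1+\sigma)\Bigl(1-\frac\xi4\Bigr)P\ge(1+\xi)\Bigl(1-\frac\xi4\Bigr)P\ge\Bigl(1+\frac\xi2\Bigr)P .
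\]
Therefore $\xi=0$, and in particular $\kappa=0$.

By \eqref{eq:square}, the sets $V_a=\{i:I_i[f_a]>0\}$ are pairwise disjoint. Membership in $\cA_a$ depends only on $V_a$, so the families are independent and each $\cA_a\cap2^{V_a}$ is $t_a$-intersecting. The uncovered sets thus have measure
\[
\prod_a(1-\mu_a)\ge\prod_a\bigl(1-w(|V_a|,t_a)\bigr)\ge P .
\]
By \eqref{eq:assume}, equality holds throughout. The uniqueness in Theorem~\ref{thm:katona} shows that each $\cA_a$ is a Katona family, and its block is $V_a$ by the definition of $V_a$.
\end{proof}

\subsection{The optimal block sizes}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
Take $K=1$. By the preceding proof, a largest union is $\bigcup_a\cK(V_a,t)$ for disjoint sets $V_a$. The sizes $n_a=|V_a|$ are admissible and attain the minimum in \eqref{eq:P}. Moreover $n_a\ge|X_a|\ge\beta n\ge t^2$.

Since $\Delta(d)>0$ for every admissible $d$, minimality gives $\sum_an_a\ge n-1$. Suppose that $n_a\ge n_b+4$, and write $G(d)=\Delta(d)/(1-w(d,t))$. Replacing $(n_a,n_b)$ by $(n_a-2,n_b+2)$ multiplies the product in \eqref{eq:P} by
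\[
\frac{1-G(n_b)}{1-G(n_a-2)},
\]
which is less than $1$ by Lemma~\ref{lem:binom}(v). This contradicts minimality, so the sizes differ by at most $2$. Their sum is congruent to $rt$ modulo $2$, so these conditions determine them up to order.
\end{proof}

\subsection{Small ground sets}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $d\le n-2$ be admissible. The ratio of consecutive terms in the sum defining $w(d,t)$ is at most $(d-t)/(d+t+2)$. Hence
\[
w(d,t)\le\frac{d+t+2}{2(t+1)}\,b_d\Bigl(\frac{d+t}2\Bigr).
\]
We also have $t^2-1\ge4(d+7)\ge4(d+1)(d+4)/d$. By Lemma~\ref{lem:binom}(iii),
\[
\frac{\Delta(d)}{w(d,t)}\ge\frac{t^2-1}{(d+2)^2-t^2}\ge\frac{t^2-1}{d(d+4)}\ge\frac{4(d+1)}{d^2}=\frac{(d+2)^2}{d^2}-1 .
\]
So $w(d,t)/d^2$ is non-decreasing over admissible $d\le n$.

Consider a product construction with at least two nonempty families, on blocks of admissible sizes $n_a$. Each of these sizes is at most $n-t$, so $\sum_an_a^2\le n(n-t)\le(n-1)^2$. Its union therefore has measure at most
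\[
\sum_aw(n_a,t)\le\frac{w(n,t)}{(n-1)^2}\sum_an_a^2\le w(n,t).
\]
It follows that $1-P=w(n,t)$, the measure of a single largest Katona family. A Katona family contains at most one $t$-set. As $n>t$, some $t$-set lies outside it, and this set alone forms a second $t$-intersecting family. The union of the two has measure greater than $1-P$.
\end{proof}

\appendix

\section{Proof of the binomial estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:binom}]
(i) The upper bound is the standard estimate for the middle binomial coefficient. The lower bound follows from the de Moivre--Laplace theorem for large $d$. It extends to all $d\ge100$ after decreasing $c_0$, since the indices concerned lie in $[0,d]$.

(ii) Let $d\in\{m-1,m\}$ be admissible. Then $1-2w(m,t)$ is a sum of $t-1$ terms $b_d(j)$. By (i), it is at most $(t-1)/\sqrt{m-1}\le2t/\sqrt m$.

(iii) Conditioning on two of the $d+2$ coordinates gives
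\[
\Delta(d)=\frac14\Bigl(b_d\bigl(\tfrac{d+t}2-1\bigr)-b_d\bigl(\tfrac{d+t}2\bigr)\Bigr)=\frac14\Bigl(\frac{d+t}{d-t+2}-1\Bigr)b_d\bigl(\tfrac{d+t}2\bigr).
\]
This is the stated identity. The lower bound follows from (i), $t-1\ge t/2$ and $d-t+2\le d$.

(iv) Put $\rho=(d-t)/2\ge d/3$. If $j>\rho$, then $6t(j+1)/d\ge1$ and there is nothing to prove. If $j\le\rho$, then
\[
\frac{b_d(h-1-j)}{b_d(h+j)}=\prod_{\ell=1}^{t-1}\Bigl(1-\frac{2j+1}{\rho+\ell+j+1}\Bigr)\ge1-\frac{(t-1)(2j+1)}\rho\ge1-\frac{6t(j+1)}d ,
\]
since every factor lies in $[0,1]$.

(v) For $d\ge t^2$, the identity in (iii) gives
\[
\frac{\Delta(d+2)}{\Delta(d)}=\frac{(d+1)(d+2)}{(d+3)^2-(t-1)^2}\le\frac{d+1}{d+3}.
\]
By (i) and (iii), $2\Delta(d)<1/(d-t+2)\le2/(d+1)$. Hence
\[
\frac{1-w(d,t)}{1-w(d+2,t)}\le1+2\Delta(d)<\frac{d+3}{d+1}.
\]
Multiplying the last two displays proves (v).
\end{proof}

\end{document}
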